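# Randomness Extraction with Adversarially Infused Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online bit-fixing source emits $n$ bits, one per round. The bits of a fixed but unknown set of rounds are written by an adversary who sees the past, and the other bits are uniform. The best known extractors for such sources tolerate $\Omega(n/\log n)$ bad rounds, or $\Omega(n/\log^* n)$ if every round emits a long block. Determining the true threshold was left open by Chattopadhyay, Gurumukhani, Ringach and Servedio.

We show that the threshold is linear. For every $\delta>0$ and all large $n$, we give a polynomial-time extractor that tolerates $\delta n$ bad rounds with error $O(\delta)$, even if every round emits a single bit. This error is optimal up to a constant factor for every block length. We also show that one-bit sources with a small constant fraction of bad rounds can be condensed to $\Omega(n)$ bits with entropy gap $O(\log n)$.

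Our setting resembles the randomly infused advice model of Emek, Gil, Pacut and Schmid, in which an oracle overwrites an algorithm's random bits at random times. We use the source's own bits to make adversarial timing behave like random timing.

## 1 Introduction

Public randomness is often produced by parties who speak once each, in a fixed order. A dishonest party hears the earlier messages before choosing its own. The resulting sequence is called an *online non-oblivious symbol-fixing source*, or *bit-fixing* if the messages are single bits [1, 7, 8]. A basic question is how many dishonest parties a deterministic extractor can tolerate.

Emek, Gil, Pacut and Schmid [12] study a similar interference for a different purpose. In their model of *randomly infused advice (RIA)*, an algorithm reads its random bits from a buffer. In each round, independently with probability $\alpha$, an oracle overwrites the buffer. Their oracle helps an online algorithm. If the oracle is hostile instead, we obtain an online source whose bad rounds occur at random. Extraction is then easy, since any single buffer is $\alpha$-close to uniform.

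The difficulty therefore lies entirely in the timing. If an $\alpha$ fraction of the rounds is chosen adversarially, can we still find a round that is bad with probability $O(\alpha)$?

The natural plan is to let early rounds sample a committee of later rounds, so that the corruptions on the committee look randomly infused. That committee samples a smaller one, and so on. However, the number of stages grows with $n$. The stages occupy disjoint periods of time, so the adversary can afford to corrupt one of them completely. This is why the known bounds are sublinear.

We overcome this by running such a procedure at many locations and many time scales. The adversary cannot single out a stage in most of these executions. The executions then jointly nominate the voters of a procedure with far fewer stages. Repeating this reduces the number of stages to a constant, and the losses along the way are summable.

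### 1.1 Our Contribution

An $(n,w,\delta)$-source has $n$ rounds of $w$ bits each, and at most $\delta n$ of its rounds are bad (see Section 2).

**Upper bounds.** Our main result is a leader election protocol in which every party speaks once, in a fixed order, and sends one bit.

**Theorem 1.1.** *There is an absolute constant $C_0$ such that the following holds for every $\delta>0$ and all sufficiently large $n$. There is a polynomial-time rule that names a round $\lambda$, reading only the first bits of rounds before $\lambda$, such that for every $w\ge1$ and every $(n,w,\delta)$-source, round $\lambda$ is bad with probability at most $C_0\delta$. In particular, the block of round $\lambda$ is $C_0\delta$-close to uniform on $\{0,1\}^w$.*

If a small loss of entropy is allowed, the error can be made arbitrarily small, independently of $\delta$. This answers a second question of [8], namely whether one-bit sources admit nontrivial condensers. The condenser is not explicit.

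**Theorem 1.2.** *For every $\varepsilon>0$ and all sufficiently large $n$, there is a function $\{0,1\}^n\to\{0,1\}^m$ with $m\ge n/8$ whose output on every $(n,1,1/400)$-source is $\varepsilon$-close to a distribution of min-entropy $m-O_\varepsilon(\log n)$.*

**Lower bounds.** The error in Theorem 1.1 is optimal up to the constant.

**Theorem 1.3.** *Let $\delta=b/n$ for an integer $1\le b\le n$. For every $w$ and every $f:(\{0,1\}^w)^n\to\{0,1\}$, some $(n,w,\delta)$-source satisfies $|\Pr[f=1]-\frac12|\ge\delta/5$.*

Hence, for every fixed $\varepsilon<1/2$ and large $n$, the largest number of bad rounds that permits extraction with error $\varepsilon$ is $\Theta(\varepsilon n)$, whatever the block length. Vanishing error is possible exactly when there are $o(n)$ bad rounds.

### 1.2 Novelty and Additional Related Work

**Online sources.** These sources were introduced by Aggarwal et al. [1], who showed that a constant fraction of bad rounds rules out vanishing error. Condensers were studied in [7, 8].

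The closest work is that of Chattopadhyay, Gurumukhani, Ringach and Servedio [8]. Their extractors, which are built from leader election protocols, tolerate $\Omega(n/\log n)$ bad rounds for $w=1$ and $\Omega(n/\log^* n)$ for $w\ge\log n$. To our knowledge these were the best bounds. They also prove a lower bound for $w=1$ through a notion of online influence. Theorem 1.3 is a short variant of that argument, included for completeness. The new results are Theorems 1.1 and 1.2.

**Other adversaries.** If the adversary also sees future bits, then $O(n/\log n)$ bad rounds defeat every function [16], and the best constructions tolerate $\Omega(n/\log^2 n)$ [2]. The impossibility was recently extended to long blocks [6, 14]. If the bad rounds are chosen adaptively, $O(\sqrt n)$ of them suffice for $w=1$ [17].

Linear resilience is known when the parties may speak repeatedly, or in an order that depends on the execution [3, 13, 18]. See [9] for recent bounds in that model. Hostile infusion at random times appears in [4, 5] and is a form of the Santha–Vazirani source [19].

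**Borrowed techniques.** Lemma 3.2 adapts Feige's lightest bin protocol [13]. The use of extractors as samplers is due to Zuckerman [21], and samplers are used for committee selection in [15, 18]. Lemma 4.2 is a standard energy increment argument. Drucker [11] similarly chooses a random scale to predict adversarial sequences. Our main new ingredient is the recursion of Section 4, which reduces the number of stages at a summable cost.

## 2 Online Sources and Infused Advice

### 2.1 Online Sources

An *$(n,w,\delta)$-source* is a random sequence $x_1,\dots,x_n\in\{0,1\}^w$ with a fixed set $B\subseteq[n]$ of *bad* rounds, $|B|\le\delta n$. For each *good* round $i\notin B$, the block $x_i$ is uniform conditioned on $x_1,\dots,x_{i-1}$. Our algorithms know $n$ and $\delta$, but not $B$.

The *history before* an interval of rounds is the sequence of blocks that precede it. Conditioned on this history, the good blocks of the interval are independent and uniform.

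In Sections 3–6 we read one bit per round. We also assume that $n$ is a power of two, which can be arranged by discarding rounds and at most doubling $\delta$. Logarithms are to base 2, and $z^+=\max\{z,0\}$. A random string has *min-entropy* $k$ if no value has probability above $2^{-k}$.

### 2.2 Randomly Infused Advice

Under RIA with infusion parameter $\alpha$, a one-bit buffer is written by the oracle with probability $\alpha$ and is uniform otherwise. The oracle can thus produce exactly those sequences in which every bit has bias at most $\alpha/2$ given the past. For $k$ such bits, each string has probability at most

$$\left(\frac{1+\alpha}{2}\right)^k\le e^{\alpha k}\,2^{-k}. \tag{1}$$

### 2.3 Sound Rounds

A *dyadic interval* is a set of rounds of the form $\{a2^t+1,\dots,(a+1)2^t\}$. The following notions depend only on $B$ and are used only in the analysis.

- A round is *sound* if every dyadic interval containing it has at most a $1/20$ fraction of bad rounds. We write $h(X)$ for the fraction of sound rounds in an interval $X$.
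- A dyadic interval is *sound* if it contains a sound round.
- A dyadic interval is *reliable* if at most a $1/10$ fraction of its rounds is bad.

**Lemma 2.1.**
1. *At most $20\delta n$ rounds are not sound.*
2. *Among the dyadic subintervals of any given length of a dyadic interval $X$, at least an $h(X)$ fraction is sound.*
3. *A sound interval is reliable. If it is cut into equal dyadic pieces, at least half of the pieces are reliable.*

*Proof.* The maximal dyadic intervals with bad fraction above $1/20$ are disjoint and cover all rounds that are not sound. This gives the first claim. The second holds because every sound round lies in a sound subinterval. The third follows from Markov's inequality, since a sound interval has bad fraction at most $1/20$. ∎

### 2.4 Two Known Constructions

A map $E:\{0,1\}^\ell\times\{0,1\}^t\to\{0,1\}^m$ is a *strong $(k,\theta)$-extractor* if $(J,E(W,J))$ is $\theta$-close to uniform whenever $W$ has min-entropy $k$ and $J$ is uniform and independent of $W$.

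**Theorem 2.2** (Ta-Shma, Zuckerman and Safra [20]). *If $\theta\le 1/2$ and $3m\sqrt\ell\log(\ell/\theta)\le k\le\ell$, then there is a polynomial-time strong $(k,\theta)$-extractor with $t=\log\ell+O(\log(m/\theta))$.*

**Theorem 2.3** (Chattopadhyay and Zuckerman [10]). *For every $\beta>0$ there is $c>0$ such that for all large $K$ some $F:\{0,1\}^K\to\{0,1\}$ has the following two properties. First, $|\mathbb E F-\frac12|\le K^{-c}$. Second, for every set of $q$ coordinates, a uniform assignment to the other coordinates leaves $F$ undetermined with probability at most $q/K^{1-\beta}$.*

## 3 Thinning a List of Candidates

In this section we shorten a list of candidates while nearly preserving its average quality. A list may contain repetitions, and all list lengths are powers of two.

### 3.1 Imitating Random Infusion

Suppose that we fill $M$ seats by independent uniform draws from a list. Then the seats are corrupted independently, as under RIA, and the fraction of good seats concentrates around its mean. The next lemma obtains this consequence of random infusion from a seed that the adversary partly controls.

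**Lemma 3.1.** *There is $\gamma>0$ such that the following holds for all large $\ell$, all $m\le\ell^\gamma$ and every power of two $M\ge\ell^{1.01}$. There is a polynomial-time map $S:\{0,1\}^\ell\times[M]\to\{0,1\}^m$ such that, for every test $\varphi:[M]\times\{0,1\}^m\to[0,1]$ of mean $\mu$ and every seed $\sigma$ of min-entropy $\ell^{2/3}$,*

$$\Pr\Big[\frac1M\sum_{j=1}^M\varphi(j,S(\sigma,j))<\mu-\ell^{-\gamma}\Big]\le\ell^{-\gamma}.$$

*Proof.* Apply Theorem 2.2 with $k=\lceil\ell^{0.6}\rceil$ and $\theta=\ell^{-\gamma}$. For small $\gamma$ its hypothesis holds and $2^t\le\ell^{1.01}$. Let $S$ be this extractor, with unused bits appended to its second argument.

Fewer than $2^k$ strings $\sigma$ satisfy the event in the statement. Otherwise, the uniform distribution on them would contradict the extractor property. So the event has probability at most $2^{k-\ell^{2/3}}\le\ell^{-\gamma}$. ∎

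To *draw* $M$ entries with seed $\sigma$ from a list of length $2^m$ means to form the list whose $j$-th entry is entry number $S(\sigma,j)$.

### 3.2 The Lightest Ball

The number of entries drawn exceeds the length of the seed. To make progress, we need a seed that is much shorter than the committee that produces it.

Consider $M$ disjoint dyadic intervals of length $L$, called *voters*, where

$$\tfrac1{10}\log M\le L\le\tfrac14\log M. \tag{2}$$

Each voter emits a string in $\{0,1\}^L$. For $c\in\{0,1\}^L$, let $A_c$ be the set of voters whose strings lie within Hamming distance $L/10$ of $c$. The *lightest ball* is the pair $(c,A_c)$ that minimizes $|A_c|$, with ties broken by a fixed rule.

**Lemma 3.2.** *For large $M$, the lightest ball can be encoded in $\ell=\lceil M^{0.96}\rceil$ bits. Suppose that the voters are determined by the history before an interval containing them, and that at least $M^{0.99}$ of them are reliable. Then, conditioned on this history, the lightest ball has min-entropy $\ell^{2/3}$.*

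*Proof.* A Hamming ball of radius $L/10$ has at most $2^{L/2}$ points. Hence the average of $|A_c|$ over $c$ is at most $M2^{-L/2}\le M^{0.95}$. The lightest ball is therefore encoded by $c$ and at most $M^{0.95}$ indices, which proves the first claim.

Fix a pair $(c,A)$ with $|A|\le M^{0.95}$. At least $M^{0.99}/2$ reliable voters lie outside $A$. If all good bits of such a voter agree with $c$, then it belongs to $A_c$ whatever its bad bits are. These events are independent, and each has probability at least $2^{-L}\ge M^{-1/4}$. So the lightest ball equals $(c,A)$ with probability at most $\exp(-M^{0.74}/2)\le 2^{-\ell^{2/3}}$. ∎

### 3.3 The Thinning Procedure

Fix an integer $C\ge\max\{300,5/\gamma\}$. Let $\eta$ be smaller than a suitable absolute constant, with $1/\eta\le\log n$ a power of two. Put $K_\eta=\eta^{-C}$.

The procedure reads disjoint dyadic intervals $Y_0,\dots,Y_r$. They appear in this order and have a common length of at least $\sqrt n$, and $r\le1/\eta$. The procedure outputs $K_\eta$ elements of a universe $U=\{0,1\}^m$, where $m\le\log^3n$.

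**List sizes.** There are two ways to start.

- A *cold start* requires $r\ge100\log\log n$. Write $|Y_0|=M_0L_0$, where $M_0$ and $L_0$ are powers of two satisfying (2). Put $M_1=2^{\lceil0.98\log M_0\rceil}$.
- A *warm start* has a parameter $K$, which is a power of two with $K_\eta\le K\le n^{1/20}$. It requires $r\ge100\log\log(K^5)$. Put $M_1=K^5$.

For $i\ge1$, put

$$M_{i+1}=\max\{K_\eta,\,2^{\lceil0.98\log M_i\rceil}\},$$

and let $L_i$ be a power of two satisfying (2) with $M_i$. Each step either reaches $K_\eta$ or multiplies $\log M_i$ by at most $0.99$. Since $0.99^{100}<1/2$, we have $M_{r+1}=K_\eta$.

**Tickets.** A *ticket* is a tuple $(u,g_1,\dots,g_r)$, where $u\in U$ and $g_i$ is a dyadic subinterval of $Y_i$ of length $M_iL_i$. In a warm start, a ticket also contains a dyadic subinterval $g_0$ of $Y_0$ of length $K^3$. For large $n$, all these lengths are at most $|Y_i|$.

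In a cold start, the initial list $\mathcal L_0$ consists of all tickets. It is indexed but never written down. In a warm start, $\mathcal L_0$ is a given list of $K$ tickets, determined by the history before $Y_0$.

**Stages.** For $i=0,\dots,r$, stage $i$ reads a seed from $Y_i$. It uses this seed to draw a list $\mathcal L_{i+1}$ of $M_{i+1}$ entries from $\mathcal L_i$. The seeds are as follows.

- In stage 0 of a cold start, the seed is the lightest ball of the $M_0$ pieces of $Y_0$ of length $L_0$.
- In stage 0 of a warm start, the seed is the concatenation of the bits of $g_0$ over all tickets in $\mathcal L_0$. Its length is $K^4$.
- In stage $i\ge1$, cut every $g_i$ into $M_i$ pieces of length $L_i$. Voter $j$ is the $j$-th piece of the interval $g_i$ of the $j$-th ticket in $\mathcal L_i$. The seed is the lightest ball of these voters.

Any two intervals $g_i$ are equal or disjoint. So the voters of a stage are disjoint even if tickets repeat. The output $u_1,\dots,u_{K_\eta}$ consists of the $U$-components of $\mathcal L_{r+1}$.

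We say that the start is *healthy* if the following holds for every $0\le i\le r$. In a cold start, $h(Y_i)\ge\eta$. In a warm start, $g_i$ is sound in at least an $\eta^2/2$ fraction of $\mathcal L_0$.

**Lemma 3.3.** *Condition on a history before $Y_0$ for which the start is healthy. Let $\varphi:[K_\eta]\times U\to[0,1]$, let $\bar\varphi(u)$ be the average of $\varphi(j,u)$ over $j$, and let $a$ be the average of $\bar\varphi(u)$ over $\mathcal L_0$. Then*

$$\mathbb E\Big[\Big(a-\frac1{K_\eta}\sum_j\varphi(j,u_j)\Big)^+\Big]\le2\eta .$$

*Proof.* In every stage, the seed length $\ell$ and the list lengths satisfy the hypotheses of Lemma 3.1. Moreover $\ell\ge K_\eta^{0.96}$, so $\ell^{-\gamma}\le\eta^4$.

In stage $i$ we consider the following tests of a seat $j$ and a ticket of $\mathcal L_i$.

- (a) The value $\bar\varphi(u)$ if $i<r$, and the value $\varphi(j,u)$ if $i=r$.
- (b) For each $i'$ with $i+1<i'\le r$, the indicator that $g_{i'}$ is sound.
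- (c) If $i<r$, the indicator that the $j$-th piece of $g_{i+1}$ is reliable.

There are at most $r+1$ tests, and they are determined by the history before $Y_i$. Say that the stage *succeeds* if, for each test, the average over the seats of $\mathcal L_{i+1}$ is at least the mean of the test minus $\eta^4$.

We claim that if all earlier stages succeed, then the seed of stage $i$ has conditional min-entropy $\ell^{2/3}$.

In stage 0 of a cold start, at least $\eta M_0\ge M_0^{0.99}$ voters are reliable by Lemma 2.1. So Lemma 3.2 applies.

In stage 0 of a warm start, some listed $g_0$ is sound. The seed then contains at least $0.95K^3\ge(K^4)^{2/3}$ distinct good bits.

Now let $i\ge1$. In either start, $g_i$ is sound in at least an $\eta^2/2$ fraction of $\mathcal L_0$. By the tests (b), this fraction in $\mathcal L_{i-1}$ is at least $\eta^2/2-r\eta^4\ge\eta^2/4$. By Lemma 2.1, test (c) of stage $i-1$ has mean at least $\eta^2/8$. So the fraction of reliable voters in stage $i$ is at least

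$$\eta^2/8-\eta^4\ge\eta^3\ge M_i^{-0.01}.$$

Lemma 3.2 now proves the claim.

By Lemma 3.1 and a union bound, all stages succeed except with probability $(r+1)^2\eta^4\le\eta$. When they do, the tests (a) show that the output average is at least $a-(r+1)\eta^4\ge a-\eta$. ∎

## 4 Selectors of Constant Size

A cold start needs about $\log\log n$ stages, and corrupting one whole stage defeats it. We now construct a procedure whose guarantee depends only on the overall fraction of sound rounds.

A *$(K,\varepsilon)$-selector* for a dyadic interval $X$ and a universe $U$ maps the bits of $X$ to a list $u_1,\dots,u_K\in U$. We require that for every source, every history before $X$ and every $\varphi:U\to[0,1]$ of mean $\mu$,

$$\mathbb E\Big[\Big(h(X)\,\mu-\frac1K\sum_j\varphi(u_j)\Big)^+\Big]\le\varepsilon. \tag{3}$$

We call the left-hand side the *shortfall*.

**Theorem 4.1.** *Let $R$ be a sufficiently large power of two, and let $n$ be large in terms of $R$. For every dyadic interval $X$ with $|X|\ge n/4$ and every $m\le\log^2n$, there is a polynomial-time $(2^{R^5},6/R)$-selector for $X$ and $\{0,1\}^m$.*

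The list length does not depend on $n$. Before proving the theorem, we show that sound rounds are spread evenly at most locations and scales.

Cut $X$ into $R$ equal *children*, cut each child into $R$ children, and so on. A *random cell* of $X$ is obtained by choosing a depth $t\in\{0,\dots,R^4-1\}$ uniformly, and then a uniform interval $Y$ of depth $t$. A cell $Y$ is *regular* if $|h(Y')-h(Y)|\le1/R$ for each of its children $Y'$.

**Lemma 4.2.** *A random cell $Y$ satisfies $\mathbb E\,h(Y)=h(X)$, and it is regular with probability at least $1-1/R$.*

*Proof.* Pick a uniform round of $X$, and let $Z_t$ be the value of $h$ on the depth-$t$ interval containing it. Then $(Z_t)$ is a martingale in $[0,1]$ with $Z_0=h(X)$. This gives the first claim, and also $\sum_t\mathbb E(Z_{t+1}-Z_t)^2\le1$.

Consider the average of $(h(Y')-h(Y))^2$ over the children $Y'$ of a random cell $Y$. Its expectation is at most $R^{-4}$. On an irregular cell it exceeds $R^{-3}$. Markov's inequality gives the second claim. ∎

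*Proof of Theorem 4.1.* Put $R_0=R$ and $R_{s+1}=R_s^5$. Let $S$ be the first index with $R_S\ge200\log\log n$. For large $n$ we have $R_S\le(200\log\log n)^5$, and hence

$$\prod_{s=0}^S2^{R_s^5}=n^{o(1)}. \tag{4}$$

We show by downward induction on $s$ that a $(2^{R_s^5},6/R_s)$-selector exists whenever

$$|X|\ge\sqrt n\prod_{t=s}^S2^{R_t^5}\qquad\text{and}\qquad m\le\log^2n+\log n\sum_{t<s}R_t .$$

Call it a *level-$s$ selector*. By (4), the case $s=0$ implies the theorem. Fix $s$, let $\eta=1/R_s$, and define cells with $R_s$ in place of $R$.

**The execution in one cell.** Let $Y$ be a cell. Denote its children, in order, by $Y_*,Y_0,\dots,Y_r$, where $r=R_s-2$.

If $s=S$, run the thinning procedure on $Y_0,\dots,Y_r$ with a cold start.

If $s<S$, use a warm start with $K=2^{R_{s+1}^5}$. Its initial list is the output of a level-$(s+1)$ selector for $Y_*$ whose universe is the set of all tickets.

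These steps are well defined, for the following reasons.

- Every child has length at least $|X|\,2^{-R_s^5}$.
- A ticket is at most $R_s\log n$ bits longer than an element of $U$, and every universe has dimension at most $\log^3n$.
- For $s<S$, we have $K_\eta\le K\le n^{1/20}$ by (4). Also $100\log\log(K^5)=O(\log R_s)\le r$.

**The selector.** Run this execution in every cell. Concatenate the outputs with repetitions, so that the total length is $2^{R_s^5}$ and each cell's share equals its probability as a random cell. This is possible because all the numbers involved are powers of two and $R_s^{4+R_s^4+C}\le2^{R_s^5}$.

Executions at different depths read the same bits. This causes no difficulty, as we only use linearity of expectation across cells.

**The shortfall of one cell.** Fix $\varphi$ of mean $\mu$, and let $a_Y$ be the average of $\varphi$ over the output of cell $Y$. We claim that every regular cell satisfies

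$$\mathbb E\big[(h(Y)\mu-a_Y)^+\big]\le5\eta. \tag{5}$$

This is trivial if $h(Y)<2\eta$. Otherwise, every child $Y'$ has $h(Y')\ge\eta$.

For $s=S$, the cold start is then healthy, and the average of $\varphi$ over its initial list is $\mu$. So (5) follows from Lemma 3.3.

Let $s<S$. The inner selector has shortfall at most $6/R_{s+1}=6\eta^5$. For each $i$, apply its guarantee to the indicator that $g_i$ is sound. By Lemma 2.1, this test has mean at least $h(Y_i)\ge\eta$, and also $h(Y_*)\ge\eta$. By Markov's inequality, fewer than an $\eta^2/2$ fraction of the listed $g_i$ are sound with probability at most $12\eta^3$. So the warm start is healthy except with probability $12\eta^2\le\eta$.

Let $a$ be the average of $\varphi(u)$ over the initial list. By regularity,

$$(h(Y)\mu-a_Y)^+\le\eta+(h(Y_*)\mu-a)^++(a-a_Y)^+ .$$

The second term has expectation at most $6\eta^5\le\eta$, by the inner guarantee. The third has expectation at most $\eta+2\eta$, by the bound on an unhealthy start and Lemma 3.3. This proves (5).

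**The total shortfall.** The average of $\varphi$ over the whole list is the average of $a_Y$ over a random cell, and $h(X)$ is the average of $h(Y)$. By convexity of $z\mapsto z^+$, Lemma 4.2 and (5), the shortfall is at most $5\eta+\eta=6/R_s$. This completes the induction.

By (4), the total number of executions over all levels is $n^{o(1)}$. Each thinning procedure takes polynomial time. ∎

## 5 Extraction

We first select a small committee. Such committees give bits that behave like randomly infused advice, and these bits finally select the leader. Throughout this section, $\delta$ is below a small absolute constant and $n$ is large in terms of $\delta$.

**Lemma 5.1.** *Let $\eta\in(\delta/2,\delta]$ be such that $1/\eta$ is a power of two. There is a polynomial-time rule that reads the first half of an $(n,1,\delta)$-source and names $K_\eta$ distinct rounds in the last quarter. The expected fraction of bad rounds among them is $O(\delta)$.*

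*Proof.* Let $X$ be the first quarter. Cut the second quarter into equal intervals $Y_0,\dots,Y_r$, where $r+1$ is a power of two in $[\delta^{-1/2},2\delta^{-1/2})$. By Lemma 2.1,

$$h(X)\ge1-80\delta\ge\tfrac12\qquad\text{and}\qquad h(Y_i)\ge1-80\delta(r+1)\ge\tfrac12 .$$

Let $U$ be the set of dyadic intervals of length $K_\eta$ in the last quarter. Put $R=\eta^{-2}$ and $K=2^{R^5}$. Since $100\log\log(K^5)=O(\log(1/\delta))\le r$, a warm start with parameter $K$ is allowed on $Y_0,\dots,Y_r$. Obtain its initial list from the selector of Theorem 4.1 on $X$, and run the thinning procedure. The $j$-th committee member is the $j$-th round of $u_j$. These rounds are distinct.

The selector has shortfall at most $6\eta^2$, and $h(X)h(Y_i)\ge1/4$. So for each $i$, fewer than $1/8$ of the listed $g_i$ are sound with probability at most $48\eta^2$. The start is therefore healthy except with probability $48\eta^2(r+1)=O(\delta)$.

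Let $\varphi(j,u)$ indicate that the $j$-th round of $u$ is good. Its mean is at least $1-4\delta$. By (3) and Lemma 3.3, the expected fraction of good committee members is at least

$$(1-80\delta)(1-4\delta)-6\eta^2-O(\delta)-2\eta=1-O(\delta).\qquad∎$$

**Lemma 5.2.** *There is an absolute constant $c>0$ such that a bit of bias at most $\delta^c$ can be computed in polynomial time from any $(n,1,\delta)$-source.*

*Proof.* Apply the function $F$ of Theorem 2.3, with $\beta=1/(2C)$, to the bits of the committee from Lemma 5.1. Conditioned on the first half of the source, the committee is fixed and its good bits are independent and uniform.

If it has $q$ bad members, the bias is at most $K_\eta^{-\Omega(1)}+q/K_\eta^{1-\beta}$. We have $\mathbb E q=O(\delta K_\eta)$ and $K_\eta^{\beta}=\eta^{-1/2}$. So the bias is at most $\delta^{\Omega(1)}+O(\sqrt\delta)$. ∎

*Proof of Theorem 1.1.* We may assume that $\delta$ is small, since the claim is trivial for $\delta\ge1/C_0$. Use the first half of the source to name a committee as in Lemma 5.1. Let $k=\log K_\eta=O(\log(1/\delta))$.

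Cut the third quarter into $k'$ equal intervals, where $k'$ is a power of two in $[k,2k)$. Conditioned on the history before it, each interval is an $(n/(4k'),1,4k'\delta)$-source. Apply Lemma 5.2 to the first $k$ intervals. Each resulting bit has bias at most $(4k'\delta)^c$ given all earlier ones and the committee.

These $k$ bits are therefore distributed as under RIA with infusion parameter $\alpha=2(4k'\delta)^c$. Read them as the index of a committee member, and let $\lambda$ be that member.

For small $\delta$ we have $e^{\alpha k}\le2$. By (1), each member is chosen with conditional probability at most $2/K_\eta$. So $\Pr[\lambda\in B]$ is at most twice the expected bad fraction of the committee, which is $O(\delta)$.

The round $\lambda$ lies in the last quarter and is determined by the first three quarters. Conditioned on these, its entire block is uniform whenever $\lambda\notin B$. ∎

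## 6 Condensing

The error in Theorem 1.1 comes from trusting a single round. A condenser can use every interval that a selector nominates, and it needs only one of them to be sound.

*Proof of Theorem 1.2.* After discarding rounds, $n$ is a power of two and $\delta\le1/200$. It suffices to output $m=n/4$ bits.

Let $x$ be the first half of the source. It has min-entropy $0.4n$. By Lemma 2.1, each of the last two quarters has $h\ge1/2$.

Let $G$ be a power of two in $[2\log n,4\log n)$. Run the selector of Theorem 4.1, with a constant $R\ge48/\varepsilon$, on the third quarter. Its universe is the set of dyadic intervals of length $G$ in the last quarter.

Let $y$ be the concatenation of the bits of the selected intervals. It has $d=2^{R^5}G=O_\varepsilon(\log n)$ bits. By (3), no selected interval is sound with probability at most $24/R\le\varepsilon/2$. Otherwise, conditioned on the first three quarters, every value of $y$ has probability at most $2^{-0.95G}\le n^{-1.9}$.

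Choose $\Phi:\{0,1\}^{n/2}\times\{0,1\}^d\to\{0,1\}^m$ uniformly at random. Let $T\subseteq\{0,1\}^m$ have size at most $2^{m-d}$. Call $x$ *heavy for $T$* if $\Phi(x,y)\in T$ for at least $n$ values of $y$. Independently for each $x$, this has probability at most

$$\binom{2^d}{n}2^{-dn}\le\frac1{n!}\le2^{-n}.$$

So the probability that some such $T$ has $2^m$ heavy strings is at most

$$2^{2^m}\cdot2^{(n/2)2^m}\cdot2^{-n2^m}<1.$$

Fix $\Phi$ for which this does not happen, and output $\Phi(x,y)$. For every $T$ of size at most $2^{m-d}$ and large $n$,

$$\Pr[\Phi(x,y)\in T]\le2^{m-0.4n}+\varepsilon/2+n\cdot n^{-1.9}\le\varepsilon .$$

Apply this to the set of outputs whose probability exceeds $2^{d-m}$. Redistributing their excess mass shows that the output is $\varepsilon$-close to min-entropy $m-d$. ∎

## 7 Lower Bounds

We show that advice infused at randomly chosen rounds already causes error $\Omega(\delta)$.

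*Proof of Theorem 1.3.* Suppose that $f$ has bias below $\delta/5\le1/5$ on every $(n,w,\delta)$-source. For $S\subseteq[n]$, let $p(S)$ be the maximum of $\Pr[f=1]$ over sources with bad set $S$. By complementing $f$ if necessary, assume that $p(\emptyset)\ge1/2$. For $|S|\le b$, our supposition gives

$$p(S)(1-p(S))\ge\tfrac14-\tfrac1{25}>\tfrac15 .$$

Fix $S$ with $|S|<b$ and an optimal deterministic adversary for $S$. Let $V_i=\Pr[f=1\mid x_1,\dots,x_i]$. This martingale runs from $p(S)$ to $f$ and does not move in the rounds of $S$. Hence

$$\sum_{i\notin S}\mathbb E\operatorname{Var}(V_i\mid x_1,\dots,x_{i-1})=p(S)(1-p(S))>\tfrac15 .$$

A random variable $V\in[0,1]$ satisfies

$$\operatorname{Var}V\le(\max V-\mathbb EV)(\mathbb EV-\min V)\le\max V-\mathbb EV.$$

An adversary who also controls a round $i\notin S$ can choose the block that maximizes $V_i$ and otherwise play as before. This gives

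$$p(S\cup\{i\})-p(S)\ge\mathbb E\operatorname{Var}(V_i\mid x_1,\dots,x_{i-1}).$$

So adding a uniformly random round to $S$ increases $p$ by more than $1/(5n)$ in expectation. After $b$ such steps, the expected value of $p$ exceeds $1/2+\delta/5$. This is a contradiction. ∎

## 8 Conclusions

For extracting a bit online, an oracle that chooses its $\delta n$ rounds adversarially is only a constant factor more harmful than one that is infused at random.

Several questions remain. We did not optimize $C_0$, and we do not know whether a nontrivial coin is possible for every $\delta<1/2$. Our construction needs $n$ to be very large in terms of $\delta$, so it does not give the optimal error when $\delta$ decreases quickly with $n$. It would also be interesting to make the condenser of Theorem 1.2 explicit and to determine its optimal entropy gap.
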